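\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Poi}{\mathsf{P}}
\newcommand{\FPP}{\operatorname{FPP}}
\newcommand{\PPP}{\operatorname{PPP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\DK}{(\mathrm{DK})_\alpha}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{Inducing and universality of the fractional Poisson process\\ for rare events in infinite measure}
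\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an inducing theorem for hitting time statistics in infinite measure. Consider a non-invertible conservative ergodic map that obeys the functional Darling--Kac theorem, for instance a pointwise dual ergodic map whose normalizing sequence is regularly varying of positive index. For natural targets, such as cylinders or intervals, the visits converge to the fractional Poisson process at almost every point if and only if a first return map has exponential hitting times. No mixing, Markov or distortion property is assumed. We also classify the typical limits: if the first hitting time has any limit law on a set of points of positive measure, then the whole process converges almost everywhere to a fractional Poisson process, possibly with random intensity. Without any hypothesis on the local time, an exponential law for the induced map still makes the visits a Poisson process run at an independent local time. We prove the same for Riemannian balls in non-uniformly hyperbolic systems with an infinite SRB measure, in any dimension and with arbitrary return time tails.
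\end{abstract}

\textbf{Keywords:} infinite ergodic theory, rare events, inducing, fractional Poisson process, Cox process, Young tower

{\small\tableofcontents}

\section{Introduction}

\subsection{Context}

\paragraph{Rare events and inducing.} In a chaotic probability preserving system, the visits of an orbit to a small neighborhood $B$ of a typical point are expected to form a Poisson process on the time scale $1/\mu(B)$. This is classical under uniform hyperbolicity \cite{Hir}, and the survey \cite{Sau} describes many other cases. Much of the progress beyond uniform hyperbolicity rests on a principle of Bruin, Saussol, Troubetzkoy and Vaienti \cite{BSTV}: a system and its first return map have the same return statistics (see also \cite{HWZ,FFTV}). The reason is the ergodic theorem, which makes the two clocks asymptotically proportional.

\paragraph{Infinite invariant measures.} When $\mu$ is infinite, the number of visits to a reference set up to time $n$, called the local time, is no longer proportional to $n$ and usually remains random after normalization. Limit laws have therefore been obtained one class of systems at a time. They concern the first return in the planar Lorentz gas with finite horizon \cite{PS10}, null-recurrent Markov maps \cite{PSZ}, and $\mathbb Z$-extensions of subshifts of finite type \cite{Yas,PS24}.

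For pointwise dual ergodic systems, Rechberger and Zweim\"uller \cite{RZ} found the correct scaling and the relation between hitting and return laws. Bansard-Tresse \cite{BT24} identified the fractional Poisson process as the expected limit. Their sufficient conditions ask the transfer operator to carry the normalized indicator of the target quickly into a fixed compact set of densities. In \cite{BT25}, Bansard-Tresse used such conditions to describe what can happen at every point of a countable Markov shift with a null-recurrent Walters potential, under regular variation.

\paragraph{The inducing problem.} The fractional Poisson process is a Poisson process run at an independent Mittag-Leffler clock. As observed in \cite[Section 4]{BT25}, this suggests combining the Poisson law of the induced map with the Darling--Kac theorem for the local time. The obstacle named there is the asymptotic independence of the two.

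Independence can indeed fail. In the House of Cards shift, each visit near the point that climbs forever starts a long excursion. The induced statistics at this point are Poisson, but the limit for the shift is not fractional Poisson when $\alpha<1$ \cite[Section 6.1]{BT25}. At the same time, inducing is the main available approach to infinite measure systems without a group structure, as in the recent work on billiards with infinite cusps \cite{LPZ}. It is thus natural to ask whether an inducing theorem holds at typical points, and whether other limits can occur there.

\subsection{Contributions}

We answer both questions for non-invertible maps. The targets may be cylinders, intervals, balls for conformal maps, or ellipsoids for smooth maps.
\begin{itemize}
\item Under the Darling--Kac theorem, the fractional Poisson law holds at almost every point if and only if the induced map has exponential hitting times (Corollary \ref{cor:inducing}). The inducing set is any set of finite positive measure.
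\item In the same generality, convergence of the first hitting time to \emph{any} law, on a set of points of positive measure, forces convergence of the whole process almost everywhere. The limit is a fractional Poisson process with a possibly random intensity, and the induced map has a Poisson limit with the same random factor (Theorem \ref{thm:main}).
\item With no hypothesis on the local time, an exponential law for the induced map implies that hits and returns form asymptotically a Poisson process run at an independent local time, uniformly over all time scales (Theorem \ref{thm:cox}). Over a Gibbs subshift of finite type, with any measurable return time, the exceptional points form a set of Hausdorff dimension zero (Theorem \ref{thm:dim}).
\item The same description holds at almost every point for Riemannian balls in systems modeled by a hyperbolic Young tower of infinite measure (Theorem \ref{thm:young}). These systems may be invertible, and there is no condition on the tail or on the dimension.
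\end{itemize}

Two arguments drive the proofs. First, the macroscopic behavior of the local time carries little entropy, so at a given scale it can be correlated with few targets. Second, a single stationary increasing process governs the targets along a whole orbit, and recurrence forces this process to be linear.

Several ingredients come from earlier work. The use of compensators for Poisson limits goes back to Brown \cite{Bro}, and our lags play the role of the delay times of \cite{Zwe22,RZ,BT24}. Downarowicz and Lacroix \cite{DL} viewed the occurrences of a long word in a process of positive entropy as a random selection among those of a shorter word. Kallenberg \cite{Kal} showed that thinning leads to Cox processes. For balls, we control short returns by a density argument as in \cite{Sau}, and we estimate annuli along unstable leaves in the spirit of \cite{CC,BS}.

\paragraph{Organization of the paper.} Section \ref{sec:prelim} fixes the terminology. The inducing theorem and the classification are stated in Section \ref{sec:main}. Section \ref{sec:cox} removes regular variation and Section \ref{sec:young} deals with hyperbolic systems. All proofs are in the appendices.

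\section{Preliminaries}\label{sec:prelim}

Throughout, $(X,\mathscr B,\mu,T)$ is a conservative ergodic measure preserving transformation (CEMPT) of a standard $\sigma$-finite space with $\mu(X)=+\infty$. Then $\mu$ has no atoms and almost every orbit is infinite. The transfer operator is denoted by $\widehat T$. We call $T$ \emph{non-invertible} if it is not injective on any set of full measure. A \emph{reference set} is a set $Y$ with $0<\mu(Y)<+\infty$. We write $\mu_Y=\mu(\cdot\cap Y)/\mu(Y)$, and $T_Y$ for the first return map.

\paragraph{Rare events and local time.} A sequence $(B_n)$ is \emph{asymptotically rare} if $0<\mu(B_n)\to0$. We always disregard finitely many terms of a sequence. Let $r_B=r_B^{(1)}<r_B^{(2)}<\cdots$ be the times $k\ge1$ at which $T^kx\in B$, and let $\rho_B=\rho_B^{(1)}<\rho_B^{(2)}<\cdots$ be the corresponding times for $T_Y$ and $B\cap Y$. Given a scaling function $\gamma$, the rare event point processes (REPP) of $T$ and $T_Y$ are
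\[
N_B^\gamma=\sum_{k\ge1}\delta_{\gamma(\mu(B))\,r_B^{(k)}},\qquad N_B^Y=\sum_{k\ge1}\delta_{\mu_Y(B)\,\rho_B^{(k)}}.
\]
The \emph{return} REPP is $N_B^\gamma$ under $\mu_B$. The \emph{hitting} REPP is $N_B^\gamma$ under a probability $P\ll\mu$, and $\mathcal L(\mu)$ indicates convergence in law for every such $P$. The process $N_B^Y$ is considered under $\mu_Y$. The \emph{local time} is
\[
L(t)=\frac1{\mu(Y)}\sum_{1\le k\le t}\one_Y\circ T^k .
\]

For $0<\alpha\le1$, let $D_\alpha$ be the subordinator with $\E[e^{-uD_\alpha(s)}]=e^{-su^\alpha}$, and let $M_\alpha$ be its inverse, the Mittag-Leffler process. In particular $M_1(t)=t$. We write $\RV(\alpha)$ for the regularly varying sequences of index $\alpha$.

\begin{defn}[Darling--Kac property]
The map $T$ satisfies $\DK$, where $0<\alpha\le1$, if there is $(a_n)\in\RV(\alpha)$ such that the finite-dimensional distributions of $(L(nt)/a_n)_{t\ge0}$ under $\mu_Y$ converge to those of $\Gamma(1+\alpha)M_\alpha$. We then set $\gamma(p)=1/\inf\{n: a_n>1/p\}$.
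\end{defn}

\begin{rem}\label{rem:pde}
Suppose that $T$ is pointwise dual ergodic, that is, $a_n^{-1}\sum_{k<n}\widehat T^kf\to\int f\,\dd\mu$ almost everywhere for all $f\in L^1(\mu)$. If $(a_n)\in\RV(\alpha)$, then $\DK$ holds by \cite[Theorem 6.1]{OS} for $0<\alpha<1$, and by \cite[\S\S3.6--3.7]{Aar} for $\alpha=1$. Such a map is automatically non-invertible. Otherwise the ergodic sums of $T^{-1}$ could be normalized to converge almost everywhere, which \cite[\S2.4]{Aar} excludes.
\end{rem}

\paragraph{Point processes.} Let $\Poi$ be the counting function of a unit Poisson process and let $\Lambda\ge0$ be a random variable, with $\Poi$, $\Lambda$ and $M_\alpha$ independent. We denote by $\PPP(\Lambda)$ and $\FPP_\alpha(\Lambda)$ the point processes with counting functions
\[
t\mapsto\Poi(\Lambda t)\qquad\text{and}\qquad t\mapsto\Poi(\Lambda M_\alpha(t)).
\]
For a constant $\lambda>0$, $\FPP_\alpha(\lambda)$ is the fractional Poisson process. It is the renewal process whose waiting time $H_\alpha(\lambda)$ has Laplace transform $u\mapsto\lambda/(\lambda+u^\alpha)$ \cite{MNV}.

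\paragraph{Natural targets.} Let $\xi$ be a countable measurable partition such that $T$ is injective on each element, and let $\xi(x)$ be the element containing $x$.

\begin{defn}[Natural targets]
A \emph{system of natural targets} assigns to almost every $x$ a class of asymptotically rare sequences, closed under taking subsequences. These sequences are said to \emph{shrink to $x$}. We require the following.
\begin{enumerate}[label=(T\arabic*)]
\item One can select a sequence $(B_n(x))$ shrinking to $x$ so that each set $\{(x,y):y\in B_n(x)\}$ is measurable.
\item For each $A\in\mathscr B$ and almost every $x$, we have $\mu_{B_n}(A)\to\one_A(x)$ for all $(B_n)$ shrinking to $x$.
\item For almost every $x$, each $(B_n)$ shrinking to $x$ is matched with some $(B_n')$ shrinking to $Tx$, and conversely. Here \emph{matched} means that $\mu\big(B_n\triangle(\xi(x)\cap T^{-1}B_n')\big)=o(\mu(B_n))$.
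\end{enumerate}
A convergence holds \emph{at $x$} if it holds, with the same limit, for every sequence shrinking to $x$.
\end{defn}

\begin{rem}
These conditions involve no mixing. Suppose that almost every point has a neighborhood of finite measure. The following are then natural targets.
\begin{itemize}
\item The cylinders $[x_0^{k_n-1}]$ with $k_n\to\infty$, for any conservative ergodic invariant measure on a one-sided shift over a countable alphabet. Here (T2) is martingale convergence.
\item The open intervals containing $x$ with lengths tending to $0$, for an interval map with countably many continuous strictly monotone branches. The measure may be singular, since the density theorem on the line holds for uncentered intervals.
\item The ellipsoids $\exp_x(\varepsilon_nE)$, with $E$ centered and $\varepsilon_n\to0$, for a map of a manifold whose branches are $C^1$ diffeomorphisms of open sets, when $\mu$ is absolutely continuous. In (T3), $E$ is matched with $D_xT(E)$. If the branches are conformal, balls alone suffice.
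\end{itemize}
\end{rem}

\section{Inducing and the possible limits at typical points}\label{sec:main}

Our main result determines the form of the typical limits and ties them to those of the induced map.

\begin{thm}\label{thm:main}
Let $T$ be a non-invertible CEMPT satisfying $\DK$, endowed with natural targets, and let $Y$ be any reference set. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item At each point of some set of positive measure, the hitting time $\gamma(\mu(B_n))\,r_{B_n}$ converges in law in $[0,+\infty]$. The limit may depend on the point.
\item At each point of some subset of $Y$ of positive measure, the induced hitting time $\mu_Y(B_n)\,\rho_{B_n}$ converges in law in $[0,+\infty]$. The limit may depend on the point.
\item There is a random variable $\Lambda\ge0$ with $\E[\Lambda]\le1$ such that
\[
N_{B_n}^Y\xRightarrow[n\to+\infty]{\mu_Y}\PPP(\Lambda)\qquad\text{and}\qquad N_{B_n}^\gamma\xRightarrow[n\to+\infty]{\mathcal L(\mu)}\FPP_\alpha\big(\Gamma(1+\alpha)\Lambda\big)
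\]
at almost every point of $Y$ and of $X$ respectively.
\end{enumerate}
\end{thm}

The case $\Lambda=1$ gives the inducing theorem, which also covers returns.

\begin{cor}\label{cor:inducing}
Under the hypotheses of Theorem \ref{thm:main}, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The hitting time $\mu_Y(B_n)\,\rho_{B_n}$ converges to the standard exponential law at each point of some subset of $Y$ of positive measure.
\item The hitting time $\gamma(\mu(B_n))\,r_{B_n}$ converges to $H_\alpha(\Gamma(1+\alpha))$ at each point of some set of positive measure.
\item At almost every point of $X$,
\[
N_{B_n}^\gamma\xRightarrow[n\to+\infty]{\mathcal L(\mu)}\FPP_\alpha(\Gamma(1+\alpha))\qquad\text{and}\qquad N_{B_n}^\gamma\xRightarrow[n\to+\infty]{\mu_{B_n}}\FPP_\alpha(\Gamma(1+\alpha)).
\]
\end{enumerate}
\end{cor}

By Remark \ref{rem:pde}, both statements apply to natural targets in every pointwise dual ergodic system with regular variation of positive index. They are proved in Appendix \ref{app:main}.

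Here is the idea for cylinders. When the orbit is read backwards, the occurrences of $x_0^{n-1}$ are a random selection among those of $x_i^{n-1}$. For large $i$, the normalized count of the shorter word is close to a process $\eta$ with stationary increments, which acts as the cumulative intensity of the longer one. The same $\eta$ serves along the whole orbit of $x$. Images of $x$ see it at small scales and preimages see it at large scales. A limit law on a set of positive measure forces the slopes of $\eta$ at $0$ and at infinity to have the same distribution, and this makes $\eta$ linear. An entropy estimate then separates the hits from the local time.

\begin{rem}
The words ``almost every'' cannot be dropped, since a large family of other limits occurs at individual points \cite[Section 5]{BT25}. Theorem \ref{thm:main} does not assert that a limit always exists, and we do not determine which laws of $\Lambda$ are realized.
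\end{rem}

\section{Convergence without regular variation}\label{sec:cox}

In general the local time has no scaling limit, so we compare the visits with the local time itself. For $\bt=(t_1,\dots,t_d)\in\mathbb R^d$ and $p>0$, set
\[
E_B(\bt)=\{r_B^{(i)}\le t_i\text{ for all }i\le d\},\qquad
\Phi_p(\bt)=\int\Psi\big(pL(t_1),\dots,pL(t_d)\big)\,\dd\mu_Y,
\]
where $\Psi(s_1,\dots,s_d)=\mathbb P(\Poi(s_i)\ge i\text{ for all }i\le d)$. Thus $\Phi_p$ is the distribution function of the first $d$ points of the Cox process $t\mapsto\Poi(pL(t))$, with $\Poi$ independent of $L$. The function $\Psi$ is continuous on $[0,+\infty]^d$, and it is non-decreasing and $1$-Lipschitz in each variable.

\begin{defn}[Cox law]
An asymptotically rare sequence $(B_n)$ satisfies the \emph{Cox law} if, for every $d\ge1$ and every probability $P\ll\mu$,
\[
\sup_{\bt}\big|P(E_{B_n}(\bt))-\Phi_{\mu(B_n)}(\bt)\big|\to0
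\qquad\text{and}\qquad
\sup_{\bt}\big|\mu_{B_n}(E_{B_n}(\bt))-\Phi_{\mu(B_n)}(\bt)\big|\to0 .
\]
\end{defn}

This property does not depend on $Y$ (Lemma \ref{lem:basic}). Under $\DK$, it implies that both REPPs converge to $\FPP_\alpha(\Gamma(1+\alpha))$, as one sees by evaluating at $\bt/\gamma(\mu(B_n))$.

\begin{thm}\label{thm:cox}
Let $T$ be any non-invertible CEMPT endowed with natural targets. Suppose that condition (a) of Corollary \ref{cor:inducing} holds for some reference set. Then, for almost every $x\in X$, every sequence shrinking to $x$ satisfies the Cox law.
\end{thm}

This includes slowly varying normalizing sequences and systems that are not pointwise dual ergodic. When the induced map is uniformly expanding, we come close to a statement at all points, although the return time is only measurable.

\begin{thm}\label{thm:dim}
Let $T$ be a CEMPT such that $(Y,T_Y,\mu_Y)$ is a one-sided topologically mixing subshift of finite type with the Gibbs measure of a H\"older potential. Then the cylinders $[x_0^{n-1}]$ satisfy the Cox law for all $x\in Y$ outside a set of Hausdorff dimension zero.
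\end{thm}

Both theorems are proved in Appendix \ref{app:main}.

\section{Balls in non-uniformly hyperbolic systems}\label{sec:young}

We now allow invertible maps. Let $X$ be a smooth Riemannian manifold, and assume that $\mu$-almost every point has a neighborhood of finite measure.

Consider a countable alphabet $V$, the shift $S$ on $\Sigma=V^{\mathbb Z}$, an invariant probability $\nu$, and a function $R:\Sigma\to\{1,2,\dots\}$ depending only on $\omega_0$. The tower $\Delta=\{(\omega,l):0\le l<R(\omega)\}$ carries the usual tower map and the measure $\mu_\Delta=\nu\otimes\text{counting}$. Its \emph{cells} are the sets $\{\omega_0=v\}\times\{l\}\subset\Delta$. We write $[\omega]_m$ for the cylinder of $\omega$ on the coordinates $-m,\dots,m$.

\begin{defn}[Young model]
A \emph{Young model} is such a tower, together with a measurable factor map $\pi:\Delta\to X$ satisfying $\pi_*\mu_\Delta=\mu$, with the following properties.
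\begin{enumerate}[label=(Y\arabic*)]
\item There are finite numbers $\psi(n)\to0$ such that $|\nu(A\cap A')-\nu(A)\nu(A')|\le\psi(n)\nu(A)\nu(A')$ whenever $n\ge1$, $A$ depends on $(\omega_k)_{k\le0}$ and $A'$ depends on $(\omega_k)_{k\ge n}$.
\item After a null set is discarded, each cell has constants $C>0$ and $\theta<1$ such that $\operatorname{diam}\pi([\omega]_m\times\{l\})\le C\theta^m$ for all $(\omega,l)$ in the cell and all $m$.
\item For some $\beta\in(0,1]$, there is a probability $\mathfrak m$ on the $C^{1+\beta}$ curves $\sigma:[0,1]\to X$ with non-vanishing derivative such that $\mu\ll\int\sigma_*\mathrm{Leb}\,\dd\mathfrak m(\sigma)$.
\end{enumerate}
\end{defn}

These are the features of Young's construction \cite{You} that we need, with the integrability of $R$ removed. Condition (Y1) holds when the quotient of the induced map is a full-branch Gibbs--Markov map, and (Y2) expresses hyperbolicity of the induced map. Condition (Y3) holds if $\mu$ is absolutely continuous, or if it has absolutely continuous conditional measures on $C^{1+\beta}$ unstable manifolds of positive dimension.

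\begin{thm}\label{thm:young}
Suppose that $(X,\mu,T)$ has a Young model. For $\mu$-almost every $x$ and every sequence $\varepsilon_n\to0$, the balls $B(x,\varepsilon_n)$ satisfy the Cox law.

Suppose moreover that $w_n=\int\min(R,n)\,\dd\nu$ belongs to $\RV(1-\alpha)$ for some $0<\alpha\le1$. Then the hitting and return REPPs of these balls converge to $\FPP_\alpha(\Gamma(1+\alpha))$, with $\gamma$ defined from $a_n=n/(\Gamma(1+\alpha)\Gamma(2-\alpha)w_n)$.
\end{thm}

The proof is in Appendix \ref{app:young}.

\paragraph{Examples.} Hyperbolic towers of infinite measure are the setting of \cite{Mel}. They arise for almost Anosov diffeomorphisms \cite{HY}, and regular variation for a class of these is established in \cite{BrT}.

The collision map of a periodic Lorentz gas, in a tube or in the plane, also has a Young model, whether the horizon is finite or infinite. One starts from the tower of the Sinai billiard \cite{You,Che}, on whose cells the lattice displacement is constant, and takes the first return to its base with total displacement zero. The gas is recurrent and ergodic (see \cite{SV04,SV07}). The new induced map therefore has a full-branch Gibbs--Markov quotient, whose symbols are words in the old ones, and the new tower projects to a multiple of the Liouville measure. For tubes, the local limit theorem gives $\alpha=1/2$. In the plane the normalizing sequence is slowly varying, and the Cox law describes the whole sequence of hits and returns.

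\appendix

\section{Independence from the local time}\label{app:indep}

\subsection{Changing the initial law, the target or the reference set}

The following facts are variants of standard ones \cite{Zwe07,BSTV,HWZ}.

\begin{lem}\label{lem:basic}
Let $(B_n)$ be asymptotically rare.
\begin{enumerate}[label=(\alph*)]
\item A change of $P\ll\mu$ or of $Y$ alters $P(E_{B_n}(\bt))$ and $\Phi_{\mu(B_n)}(\bt)$ by $o(1)$, uniformly in $\bt$. Property $\DK$ does not depend on $Y$.
\item Let $\mu(B_n\triangle B_n')=o(\mu(B_n))$. Under $\DK$, the hitting REPPs of $B_n$ and $B_n'$ have the same limits in law, and so do their first points. In general, if $(B_n)$ satisfies the Cox law and $\mu(B_n)L(r_{B_n}^{(d)})$ is tight under $\mu_Y$ for each $d$, then $(B_n')$ satisfies the Cox law.
\item If $Y\subset Y'$ are reference sets and $\mu_{B_n}(Y)\to1$, then $N^Y_{B_n}$ and $N^{Y'}_{B_n}$ have the same limits in law, and so do their first points.
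\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $h_n$ be uniformly bounded, with $\int|h_n\circ T-h_n|\,\dd P\to0$ for all $P\ll\mu$. Every weak$^*$ limit point of $(h_n)$ in $L^\infty(\mu)$ is invariant, hence constant. Thus $\int h_n\,\dd P-\int h_n\,\dd P'\to0$ for all $P,P'\ll\mu$.

For arbitrary $\bt_n$, this applies to the indicator of $E_{B_n}(\bt_n)$, which composition with $T$ changes on a set of measure at most $(d+1)\mu(B_n)$. It also applies to $h_n=h\big((p_nL(t_{n,i}))_{i\le d}\big)$, where $p_n\to0$ and $h$ is continuous on $[0,+\infty]^d$. By Hopf's ratio theorem, a change of $Y$ alters the latter functions by $o(1)$ almost everywhere.

(b) By Kac's formula, the expected number of visits to $B_n\triangle B_n'$ up to time $r_Y^{(k)}$ is $k\mu(B_n\triangle B_n')/\mu(Y)$ under $\mu_Y$. For each $s$, with probability tending to $1$, there is therefore no such visit while $\mu(B_n)L(t)\le s$. This proves the assertions on hitting times, because $\gamma$ is regularly varying and $\Phi_p-\Phi_{p'}\to0$ uniformly as $p/p'\to1$.

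For returns, let $U_n=B_n\cup B_n'$. The measures $\mu_{B_n}$, $\mu_{B_n'}$ and $\mu_{U_n}$ differ by $o(1)$ in total variation. Since $T_{U_n}$ preserves $\mu_{U_n}$, a point of $U_n$ and its first $d$ returns to $U_n$ all lie in $B_n\cap B_n'$ with probability tending to $1$.

(c) The proof of (a), applied to $T_{Y'}$, lets us start both processes from $\mu_Y$. The set $B_n\setminus Y$ is visited within $s/\mu(B_n)$ steps of $T_{Y'}$ with probability $o(1)$. By the ergodic theorem, the $k$-th return to $Y$ takes $(1+o(1))k\mu(Y')/\mu(Y)$ steps of $T_{Y'}$.
\end{proof}

\subsection{An entropy estimate}

Multiplying $\mu$ by a constant affects none of our statements, so we assume that $\mu(Y)=1$. Put $\nu=\mu_Y$ and $S=T_Y$. We write $\E$ for integration against $\nu$, and $\nu_B(u)=\int u\,\dd\nu_B$. For $B\subset Y$ we have, on $Y$,
\begin{equation}\label{eq:clock}
r_B^{(i)}\le t\iff\rho_B^{(i)}\le L(t),\qquad\text{and}\qquad k\mapsto k+L(t)\circ S^k\ \text{ is non-decreasing}.
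\end{equation}
The second fact holds because $k+L(t)\circ S^k=L(r_Y^{(k)}+t)$ for $t\ge0$.

We lift all sets and functions to the natural extension of $(Y,\nu,S)$ and keep the same notation. Fix a $\sigma$-algebra $\F$ with $S^{-1}\F\subset\F$. The $\sigma$-algebras $\F_k=S^{-k}\F$ decrease with $k\in\mathbb Z$.

We first encode the local time at scale $2^j$ by a finite partition. For $j\ge2$, the functions $\exp(-2^{-j}L(t))$ take values in $(0,1]$ and are monotone in $t$. The $L^1$ distance between two of them is thus the difference of their means. Hence there is a set $\mathcal T_j$ of at most $j$ times such that each of these functions is within $1/j$ in $L^1$ of one with $t\in\mathcal T_j$. Let $\mathcal K_j=\{0,1,2,4,\dots,2^j\}$, and let $\cZ_j$ be the partition generated by
\[
\big\lceil j\exp(-2^{-j}L(t))\big\rceil\circ S^K,\qquad t\in\mathcal T_j,\quad K\in\mathcal K_j .
\]
It has at most $j^{j(j+2)}$ atoms, so its entropy satisfies $H(\cZ_j)\le2j^3$.

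The information about $\cZ_j$ that is revealed near time $k$ is measured by
\[
\delta_{j,m,k}=\sum_{A\in\cZ_j}\big|\nu(A\mid\F_{k-m})-\nu(A\mid\F_{k+m})\big|\le2 .
\]
We attribute it to the position of the orbit at time $k$ by setting
\[
v_j=2^{-j}\sum_{m=1}^{j^3}\ \sum_{k=1}^{j2^j}\delta_{j,m,k}\circ S^{-k},\qquad u_j=\min(1,v_j).
\]
These functions do not depend on any target.

\begin{lem}\label{lem:entropy}
We have $\E[v_j^2]\le8j^{13}2^{-j}$. In particular, $u_j\to0$ almost everywhere.
\end{lem}

\begin{proof}
The numbers $h_k=H(\cZ_j\mid\F_k)$ are non-decreasing in $k$ and lie in $[0,2j^3]$. Pinsker's inequality, applied to the two conditional laws of $\cZ_j$, gives $\E[\delta_{j,m,k}^2]\le2(h_{k+m}-h_{k-m})$. Summing over $k$ yields $\sum_k\E[\delta_{j,m,k}^2]\le8mj^3$. The sum defining $v_j$ has $j^42^j$ terms. By the Cauchy--Schwarz inequality,
\[
\E[v_j^2]\le2^{-2j}\cdot j^42^j\cdot\sum_{m\le j^3}8mj^3\le8j^{13}2^{-j}.
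\]
These bounds are summable in $j$.
\end{proof}

\subsection{A criterion for asymptotic independence}

For $B\subset Y$, let $j(B)$ be the integer $j$ with $2^{-j-1}<\nu(B)\le2^{-j}$. Given an asymptotically rare sequence $(B_n)$ in $Y$, we write $p_n=\nu(B_n)$ and $j_n=j(B_n)$.

\begin{defn}
The sequence $(B_n)$ is \emph{admissible with lags} $m_n$ if $1\le m_n\le j_n^3$, $B_n\in\F_{-m_n}$, and
\[
\nu_{B_n}(u_{j_n})\to0,\qquad\nu_{B_n}(\rho_{B_n}\le2m_n)\to0 .
\]
Its \emph{compensator} is
\[
A_n(s)=\sum_{1\le k\le s/p_n}\nu(B_n\mid\F_{m_n})\circ S^k .
\]
It has \emph{intensity} $\Lambda$ if the finite-dimensional distributions of $A_n$ converge to those of $(\Lambda s)_{s\ge0}$.
\end{defn}

\begin{prop}\label{prop:indep}
Let $(B_n)$ be admissible with intensity $\Lambda$. Take any times $t_{n,i}$ and any $K_n\in\mathcal K_{j_n}$, and put $\zeta_n=(p_nL(t_{n,i})\circ S^{K_n})_{i\le d}$. If $(A_n(1),\zeta_n)\Rightarrow(\Lambda,\zeta)$ in $\mathbb R_+\times[0,+\infty]^d$, then
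\[
(N^Y_{B_n},\zeta_n)\Rightarrow\big(\Poi(\Lambda\,\cdot),\zeta\big),\qquad\text{with $\Poi$ independent of $(\Lambda,\zeta)$.}
\]
\end{prop}

\begin{proof}
Let $f:(0,+\infty)\to[0,1]$ be a step function vanishing outside $(0,s]$. Let $Z_n$ be $\cZ_{j_n}$-measurable with $|Z_n|\le1$. We claim that
\begin{equation}\label{eq:claim}
\E\Big[Z_n\prod_{k\ge1}\big(1-f(kp_n)\one_{B_n}\circ S^k\big)\Big]-\E\Big[Z_n\,e^{-A_n(1)\int f}\Big]\to0 .
\end{equation}
This suffices. Indeed, let $h:[0,+\infty]^d\to[0,1]$ be continuous. Since $p_n2^{j_n}\in(1/2,1]$, the construction of $\cZ_{j_n}$ shows that $h(\zeta_n)$ is within $o(1)$ in $L^1$ of such a $Z_n$. So \eqref{eq:claim} identifies the limit of the joint generating function of the counts in disjoint intervals, weighted by $h(\zeta_n)$.

We drop the index $n$. Put $K=\lfloor s/p\rfloor$, $f_k=f(kp)$, and
\[
q_k=\nu(B\mid\F_m)\circ S^k=\nu(S^{-k}B\mid\F_{k+m}),\qquad\lambda=A(s+1)-A(s).
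\]
Then $\lambda$ is $\F_{K+m}$-measurable and $\E[\lambda]\le1+p$. Since $A$ is monotone, the hypothesis gives $\sup_{t\le s+1}|A(t)-tA(1)|\to0$ in probability. In particular $\lambda-A(1)\to0$ in probability.

\emph{Step 1: stopping.} Fix $C,\epsilon>0$ and put $\lambda'=\lambda\one_{\{\lambda\le C\}}$. For $1\le k\le K$, let $\chi_k$ be the indicator of the event
\[
\lambda\le C\quad\text{and}\quad\Big|\sum_{i=k'}^K(q_i-\lambda p)\Big|\le\epsilon\ \text{ for all }k\le k'\le K .
\]
It is $\F_{k+m}$-measurable and non-decreasing in $k$. The event $\Omega_0=\{\lambda\le C,\ \chi_1=0\}$ has probability $o(1)$. Splitting each sum at the first index where $\chi_i=1$, we obtain
\begin{equation}\label{eq:tails}
\max_{k\le K}\Big|\sum_{i=k}^K(\lambda'p-\chi_iq_i)\Big|\le\epsilon+Cs\,\one_{\Omega_0}.
\end{equation}

\emph{Step 2: telescoping.} Define
\[
I_k=\chi_k\,\one_B\circ S^k,\qquad G_k=\prod_{k\le i\le K}(1-f_iI_i),\qquad W_k=\prod_{1\le i<k}(1-f_i\lambda'p),
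\]
where empty products equal $1$. Once $Cp\le1$, the sequences $(G_k)$ and $(W_k)$ are monotone with values in $[0,1]$. We have
\[
G_1-W_{K+1}=\sum_{k=1}^K(W_kG_k-W_{k+1}G_{k+1})=\sum_{k=1}^Kf_kW_kG_{k+1}(\lambda'p-I_k).
\]
We replace $G_{k+1}$ by $G_{k+2m}$ in the last sum. By monotonicity, $\sum_k(G_{k+2m}-G_{k+1})\le2m$. Also, $I_k(G_{k+2m}-G_{k+1})$ vanishes unless a visit to $B$ at time $k$ is followed by another within $2m$ steps. The $L^1$ error is therefore at most $2mCp+s\,\nu_B(\rho_B\le2m)=o(1)$. With $U_k=f_kW_kG_{k+2m}$, this gives
\begin{equation}\label{eq:tele}
\E[Z(G_1-W_{K+1})]=\sum_{k=1}^K\E[ZU_k(\lambda'p-I_k)]+o(1).
\end{equation}

\emph{Step 3: compensation.} The function $U_k$ is $\F_{k+m}$-measurable, $I_k$ is $\F_{k-m}$-measurable, and $\E[I_k\mid\F_{k+m}]=\chi_kq_k$. Hence
\[
\E[ZU_k(I_k-\chi_kq_k)]=\E\Big[\big(\E[Z\mid\F_{k-m}]-\E[Z\mid\F_{k+m}]\big)U_kI_k\Big].
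\]
As $Z$ is $\cZ_j$-measurable, the modulus of this quantity is at most $\E[\delta_{j,m,k}\,\one_B\circ S^k]$. These bounds add up to $\nu_B(w)$, where $w=p\sum_{k\le K}\delta_{j,m,k}\circ S^{-k}$. For $j\ge2s$ we have $w\le\min(2s,v_j)\le(1+2s)u_j$. Thus $\nu_B(w)\to0$, and we may replace $I_k$ by $\chi_kq_k$ in \eqref{eq:tele}.

\emph{Step 4: summation by parts.} The sequence $(U_k)$ is bounded by $1$ and has total variation at most $2+\operatorname{Var}f$. Abel summation and \eqref{eq:tails} give
\[
\limsup\big|\E[Z(G_1-W_{K+1})]\big|\le(3+\operatorname{Var}f)\,\epsilon .
\]
On $\{\chi_1=1\}$, the function $G_1$ is the product in \eqref{eq:claim}, and $W_{K+1}=e^{-\lambda\int f}+o(1)$ uniformly. The complementary event has probability at most $1/C+o(1)$. Letting $\epsilon\to0$ and $C\to+\infty$ proves \eqref{eq:claim}.
\end{proof}

\subsection{Back to the original clock}

\begin{prop}\label{prop:clock}
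Let $(B_n)$ be admissible with intensity $\Lambda$. Then $N^Y_{B_n}\Rightarrow\PPP(\Lambda)$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item if $\Lambda=1$, then $(B_n)$ satisfies the Cox law;
\item if $\DK$ holds, then the hitting REPP converges to $\FPP_\alpha(\Gamma(1+\alpha)\Lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:claim} with $Z_n=1$.

(a) Take any sequence $\bt_n$. Put $E_n=E_{B_n}(\bt_n)$ and $\zeta_n=(p_nL(t_{n,i}))_{i\le d}$. It is enough to consider subsequences along which $\zeta_n\Rightarrow\zeta$ and $p_n2^{j_n}\to c$. Then $\Phi_{p_n}(\bt_n)\to\Phi:=\E[\Psi(\zeta)]$. The points of $\Poi$ have continuous laws, so \eqref{eq:clock} and Proposition \ref{prop:indep} give $\nu(E_n)\to\Phi$. Lemma \ref{lem:basic}(a) extends this to every $P\ll\mu$.

For returns, fix an integer $h\ge0$ and put $K=2^{j_n-h}$, so that $Kp_n\to\epsilon:=c2^{-h}$. Write $\rho^{(i)}=\rho^{(i)}_{B_n}$ and $O=\{\rho^{(1)}\le K<\rho^{(2)}\}$. For every measurable $E$, invariance gives
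\[
\nu\big\{y\in O:S^{\rho^{(1)}}y\in E\big\}\le Kp_n\,\nu_{B_n}(E).
\]
Let $y\in O$. By \eqref{eq:clock}, the point $S^{\rho^{(1)}}y$ belongs to $E_n$ if $\rho^{(i+1)}\le L(t_{n,i})$ for all $i$. It lies outside $E_n$ if $\rho^{(i+1)}>K+L(t_{n,i})\circ S^K$ for some $i$.

We apply Proposition \ref{prop:indep} to $\zeta_n$ and to $\zeta_n\circ S^K$, which have the same law. The process $\Poi$ has exactly one point in $[0,\epsilon]$ with probability $\epsilon e^{-\epsilon}$, and it restarts independently at time $\epsilon$. We obtain
\[
\liminf\nu_{B_n}(E_n)\ge e^{-\epsilon}(\Phi-d\epsilon),\qquad\liminf\nu_{B_n}(E_n^c)\ge e^{-\epsilon}(1-\Phi).
\]
Letting $h\to\infty$ gives $\nu_{B_n}(E_n)\to\Phi$.

(b) Put $b_n=1/\gamma(p_n)$ and
\[
L_n(t)=p_nL(b_nt),\qquad D_n(s)=r_Y^{(\lceil s/p_n\rceil)}/b_n,
\]
with $r_Y^{(0)}=0$. Convergence of processes below refers to finite-dimensional distributions. Since $a_{b_n}\sim1/p_n$, we have $L_n\Rightarrow M:=\Gamma(1+\alpha)M_\alpha$. The identity $\{D_n(s)\le t\}=\{L_n(t)\ge s\}$ then gives $D_n\Rightarrow D:=D_\alpha(\cdot/\Gamma(1+\alpha))$.

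Let $(\Lambda,D)$ be any subsequential limit of $(A_n(1),D_n)$. We show that its two components are independent. Fix $h>0$ and let $k_n=\lceil h/p_n\rceil$. Because the limit of $A_n$ is linear, $A_n(1)\circ S^{k_n}-A_n(1)\to0$ in probability. Moreover, $D_n(s)\circ S^{k_n}$ differs from $D_n(h+s)-D_n(h)$ by at most one term distributed as $r_Y/b_n$. Thus $(\Lambda,\vartheta_hD)$ has the law of $(\Lambda,D)$, where $\vartheta_hD=D(h+\cdot)-D(h)$.

Let $f_1,f_2$ be bounded and measurable, with $f_2$ depending on finitely many times in $[0,h]$. The variables $f_2(\vartheta_{kh}D)$ are independent and identically distributed, so
\[
\E[f_1(\Lambda)f_2(D)]=\E\Big[f_1(\Lambda)\,\frac1K\sum_{k=0}^{K-1}f_2(\vartheta_{kh}D)\Big]\xrightarrow[K\to\infty]{}\E[f_1(\Lambda)]\,\E[f_2(D)].
\]
Inverting again, we get $(A_n(1),L_n)\Rightarrow(\Lambda,M)$ with independent components.

Finally, $N^\gamma_{B_n}[0,t]=N^Y_{B_n}[0,L_n(t)]$ by \eqref{eq:clock}. Almost surely $\Poi(\Lambda\,\cdot)$ does not jump at $M(t)$. Proposition \ref{prop:indep} therefore shows that these counts converge jointly to $\Poi(\Lambda M(t))$. Lemma \ref{lem:basic}(a) extends the convergence to every $P\ll\mu$.
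\end{proof}

In case (a), the variables $p_nL(r_{B_n}^{(d)})=p_n\rho_{B_n}^{(d)}$ are tight, as required in Lemma \ref{lem:basic}(b).

\section{Proofs of results from Sections \ref{sec:main} and \ref{sec:cox}}\label{app:main}

We keep the notation of Appendix \ref{app:indep}, with $\F$ the lift of the $\sigma$-algebra of $Y$. Write $\varphi_B=\one_B/\mu(B)$, and let $\widehat S$ be the transfer operator of $T_Y$. For $B\subset Y$,
\begin{equation}\label{eq:cond}
\nu(B\mid\F_m)=\nu(B)\,(\widehat S^m\varphi_B)\circ S^m .
\end{equation}
Until Section \ref{app:dim}, $T$ is non-invertible and has natural targets. A \emph{trace at $x\in Y$} is a sequence $(B_n\cap Y)$, where $(B_n)$ shrinks to $x$.

\subsection{Targets along an orbit}

Uniform approximation by simple functions extends (T2) as follows. For each bounded measurable $u$ and almost every $x$,
\begin{equation}\label{eq:density}
\int|u-u(x)|\,\dd\mu_{B_n}\to0\quad\text{for all $(B_n)$ shrinking to $x$.}
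\end{equation}

\begin{lem}\label{lem:good}
There is a measurable $g_Y:Y\to(0,1]$, not almost everywhere equal to $1$, such that almost every $x\in Y$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every trace $(B_n)$ at $x$ satisfies $\nu_{B_n}(u_{j_n})\to0$, and $\nu_{B_n}(\rho_{B_n}\le m)\to0$ for each fixed $m$.
\item Every trace $(B_n)$ at $x$ can be paired with a trace $(B_n')$ at $Sx$, and conversely, so that
\[
\nu(B_n)/\nu(B_n')\to g_Y(x)\qquad\text{and}\qquad\|\widehat S\varphi_{B_n}-\varphi_{B_n'}\|_1\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma \ref{lem:entropy}, the functions $\bar u_J=\E[\sup_{j\ge J}u_j\mid\F]$ on $Y$ decrease to $0$ almost everywhere. By \eqref{eq:density}, $\limsup_n\nu_{B_n}(u_{j_n})\le\bar u_J(x)$ for all $J$. This proves the first limit.

Since $S$ is aperiodic, $Y$ is covered, up to a null set, by countably many sets $E$ with $E\cap S^{-k}E=\emptyset$ for $1\le k\le m$. For such a set, $\nu_{B_n}(\rho_{B_n}\le m)\le(m+1)\nu_{B_n}(E^c)$. By (T2), this tends to $0$ for almost every $x\in E$.

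(b) For $a\in\xi$ put $g_a=\widehat T\one_a$, so that $\sum_ag_a=1$. Let $g(x)=g_{\xi(x)}(Tx)$. Then $g>0$ almost everywhere, because $\mu(a\cap T^{-1}\{g_a=0\})=\int_{\{g_a=0\}}g_a\,\dd\mu=0$.

Let $(B_n)$ and $(B_n')$ be matched as in (T3). Since $\widehat T\one_{a\cap T^{-1}B_n'}=g_a\one_{B_n'}$, applying \eqref{eq:density} to $g_{\xi(x)}$ at $Tx$ gives
\[
\|\widehat T\one_{B_n}-g(x)\one_{B_n'}\|_1=o\big(\mu(B_n)+\mu(B_n')\big).
\]
Hence $\mu(B_n)/\mu(B_n')\to g(x)$ and $\|\widehat T\varphi_{B_n}-\varphi_{B_n'}\|_1\to0$.

We iterate this $r=r_Y(x)$ times, forwards from $x$ or backwards from $Sx$. By (T2), targets at $x$ are asymptotically contained in $Y\cap\{r_Y=r\}$, and targets at $Sx$ in $Y$. For functions supported in $Y\cap\{r_Y=r\}$, the operators $\widehat S$ and $\widehat T^r$ agree. This proves (b) with $g_Y=\prod_{k=0}^{r_Y-1}g\circ T^k$.

If $g_Y=1$ almost everywhere, then $g=1$ almost everywhere, since typical orbits visit every set of positive measure. In that case $\xi(x)$ is the unique $a$ with $g_a(Tx)=1$. So $Tx$ determines $\xi(x)$, and hence $x$. This contradicts non-invertibility.
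\end{proof}

\subsection{Rigidity of the compensator}

\begin{lem}\label{lem:slopes}
Let $(\eta(s))_{s\ge0}$ be a non-decreasing right-continuous process with stationary increments, with $\eta(0)=0$ and $\E[\eta(1)]\le1$. The limits
\[
\Lambda_0=\lim_{s\to0}\eta(s)/s,\qquad\Lambda_\infty=\lim_{s\to+\infty}\eta(s)/s
\]
exist almost surely and have mean at most $1$. If they have the same law, then almost surely $\eta(s)=\Lambda_\infty s$ for all $s$.
\end{lem}

\begin{proof}
By the theorems of Lebesgue and Fubini, the right derivative $\eta'(s)$ exists almost surely for almost every $s$. By stationarity this holds for every $s$, including $0$.

By the ergodic theorem, $\Lambda_\infty$ exists almost surely and in $L^1$. It is unchanged when $\eta$ is replaced by $\eta(h+\cdot)-\eta(h)$, so the increments remain stationary given $\Lambda_\infty$. It follows that
\[
\E[\eta(s)\mid\Lambda_\infty]=\Lambda_\infty s,\qquad\E[\eta'(s)\mid\Lambda_\infty]=\E[\Lambda_0\mid\Lambda_\infty].
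\]
Since $\eta(1)\ge\int_0^1\eta'$, we get $\E[\Lambda_0\mid\Lambda_\infty]\le\Lambda_\infty$. Therefore
\[
\E\big[\sqrt{\Lambda_0}\,\big]\le\E\big[\sqrt{\E[\Lambda_0\mid\Lambda_\infty]}\,\big]\le\E\big[\sqrt{\Lambda_\infty}\,\big].
\]
If the two laws agree, both inequalities are equalities, and strict concavity gives $\Lambda_0=\Lambda_\infty$ almost surely. By stationarity, $\eta'(s)=\Lambda_\infty$ almost surely for each $s$. Thus $\eta(s)\ge\Lambda_\infty s$, and the two sides have the same mean.
\end{proof}

We treat hypotheses (i) and (ii) of Theorem \ref{thm:main} together. For $B\subset Y$, let $\tau(B)$ be the law under $\nu$ of one of the following variables, the choice being fixed:
\[
\nu(B)\,\rho_B,\qquad\text{or, if $\DK$ holds,}\qquad\gamma(\nu(B))\,r_B .
\]
By Proposition \ref{prop:clock}, along an admissible sequence of intensity $\Lambda$ the laws $\tau(B_n)$ converge to a law $F_\Lambda$ on $[0,+\infty]$. In the two cases, its tail at $t$ is
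\[
\E[e^{-t\Lambda}]\qquad\text{and}\qquad\E\big[e^{-t^\alpha\Gamma(1+\alpha)\Lambda M_\alpha(1)}\big].
\]
In both cases \emph{$F_\Lambda$ determines the law of $\Lambda$}. This is clear in the first. In the second, $F_\Lambda$ determines the law of $\Lambda M_\alpha(1)$. We have $M_\alpha(1)>0$ and $\E[M_\alpha(1)^{z}]=\Gamma(1+z)/\Gamma(1+\alpha z)\ne0$ for purely imaginary $z$. So $F_\Lambda$ determines $\E[\Lambda^{z};\Lambda>0]$ for all such $z$.

\begin{prop}\label{prop:rigid}
Suppose that at each point $x$ of a set $E\subset Y$ of positive measure, $\tau(B_n)$ converges along all traces to a law $F^x$ on $[0,+\infty]$. Then there is $\Lambda\ge0$ with $\E[\Lambda]\le1$ such that, for almost every $x\in Y$, every trace at $x$ has a subsequence that is admissible with intensity $\Lambda$.
\end{prop}

\begin{proof}
Fix a metric on the compact space of laws on $[0,+\infty]$. By (T1), the map $x\mapsto F^x$ is measurable on $E$. Choose $F$ in the support of its distribution. For each integer $h\ge1$, the set $E_h=\{x\in E:\dist(F^x,F)<1/h\}$ has positive measure.

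The natural extension is ergodic. Hence almost every $x\in Y$ is the point $x_0$ of a two-sided $S$-orbit $(x_i)_{i\in\mathbb Z}$ with three properties:
\begin{itemize}
\item every $x_i$ satisfies the conclusions of Lemma \ref{lem:good};
\item every $E_h$ is visited infinitely often in both directions;
\item the numbers defined by $c_0=1$ and $c_{i+1}=c_i/g_Y(x_i)$ satisfy $c_i\to+\infty$ and $c_{-i}\to0$ as $i\to+\infty$.
\end{itemize}
The last property holds because $g_Y\le1$, with strict inequality on a set of positive measure.

\emph{Step 1: one compensator for the whole orbit.} Let $(B_n^0)$ be a trace at $x_0$. Repeated use of Lemma \ref{lem:good}(b) gives a trace $(B_n^i)$ at each $x_i$. With $p_n^i=\nu(B_n^i)$, we have for fixed $i\in\mathbb Z$ and $m\ge1$
\[
p_n^i/p_n^0\to c_i,\qquad\|\widehat S^m\varphi_{B_n^i}-\varphi_{B_n^{i+m}}\|_1\to0 .
\]
Choose integers $\kappa_n\to+\infty$ so slowly that, for each fixed $i$, the sequence $(B_n^i)_n$ is admissible with lags $\kappa_n-i$ and
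\begin{equation}\label{eq:chain}
\|\widehat S^{\kappa_n-i}\varphi_{B_n^i}-\varphi_{B_n^{\kappa_n}}\|_1\to0 .
\end{equation}
This is possible by Lemma \ref{lem:good}(a) and a diagonal argument. Set
\[
\eta_n(s)=p_n^0\sum_{1\le k\le s/p_n^0}\varphi_{B_n^{\kappa_n}}\circ S^k .
\]
These processes are non-decreasing, and $\E[\eta_n(s')-\eta_n(s)]\le s'-s+p_n^0$ for $s\le s'$. Pass to a subsequence along which they converge jointly in law at rational times. The same bound extends the convergence to all finite-dimensional distributions, even with times that vary with $n$ and converge. Since $S$ preserves $\nu$, the limit $\eta$ satisfies the hypotheses of Lemma \ref{lem:slopes}.

Let $A_n^i$ be the compensator of $(B_n^i)_n$. By \eqref{eq:cond} and \eqref{eq:chain}, $A_n^i(s)$ is within $o(1)$ in $L^1$ of $(p_n^i/p_n^0)\,\eta_n(sp_n^0/p_n^i)\circ S^{\kappa_n-i}$. For every $i\in\mathbb Z$, it follows that
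\begin{equation}\label{eq:scaled}
A_n^i\Rightarrow\big(c_i\,\eta(s/c_i)\big)_{s\ge0}\qquad\text{as }n\to+\infty .
\end{equation}

\emph{Step 2: the two slopes have the same law.} Choose $i_h\to+\infty$ with $x_{i_h}\in E_h$. As $h\to\infty$, the limit in \eqref{eq:scaled} for $i=i_h$ tends almost surely to $(\Lambda_0s)_{s\ge0}$. Moreover, $\tau(B_n^{i_h})\to F^{x_{i_h}}$ as $n\to\infty$, and $F^{x_{i_h}}\to F$ as $h\to\infty$.

Let $n_h$ grow fast enough. Then the diagonal sequence $(B_{n_h}^{i_h})_h$ is admissible with lags $\kappa_{n_h}-i_h$, it has intensity $\Lambda_0$, and $\tau$ converges to $F$ along it. Proposition \ref{prop:clock} applies to any admissible sequence, whether or not it shrinks to a point. Hence $F=F_{\Lambda_0}$. The same argument with $i_h\to-\infty$ gives $F=F_{\Lambda_\infty}$.

Thus $\Lambda_0$ and $\Lambda_\infty$ have the same law, and this law depends only on $F$. Lemma \ref{lem:slopes} shows that $\eta$ is linear. The case $i=0$ of \eqref{eq:scaled} is the required conclusion.
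\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:cox} and of Corollary \ref{cor:inducing}}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
Clearly (iii) implies (i) and (ii). Assume (i) or (ii). Let $Y'\supset Y$ be a reference set that meets the set of convergence in positive measure. By (T2) and Lemma \ref{lem:basic}, the hypothesis of Proposition \ref{prop:rigid} holds for $Y'$, with the corresponding choice of $\tau$.

Propositions \ref{prop:rigid} and \ref{prop:clock} show that, at almost every point of $Y'$, each trace has a subsequence along which $N^{Y'}_{B_n}$ and $N^\gamma_{B_n}$ have the limits stated in (iii). The law of $\Lambda$ is always the same, and subsequences of traces are traces. So the convergence holds along every trace. Lemma \ref{lem:basic} transfers it from the traces to the targets, and from $N^{Y'}_{B_n}$ to $N^Y_{B_n}$ at almost every point of $Y$.

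The limit of $N^Y_{B_n}$ determines the law of $\Lambda$, which therefore does not depend on $Y'$. We conclude by exhausting $X$ with countably many sets $Y'$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:cox})]
Let $Y'\supset Y$ be a reference set. By Lemma \ref{lem:basic}(c), the exponential law holds for $T_{Y'}$ on a set of positive measure. Apply Proposition \ref{prop:rigid} to $Y'$ with the first choice of $\tau$, which does not use $\DK$. Then $F_\Lambda$ is the standard exponential law, so $\Lambda=1$.

By Proposition \ref{prop:clock}(a) and Lemma \ref{lem:basic}(b), at almost every point of $Y'$ each shrinking sequence has a subsequence satisfying the Cox law. Hence the whole sequence satisfies it. We exhaust $X$ as before.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:inducing})]
Theorem \ref{thm:cox} and $\DK$ show that (a) implies (c), and (c) clearly implies (b). If (b) holds, so does Theorem \ref{thm:main}(iii). The limit law of the first hitting time determines the law of $\Lambda$, so $\Lambda=1$. This gives (a).
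\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}\label{app:dim}

We use three standard properties of Gibbs measures \cite{Bow}. They are $\psi$-mixing. The measure of an $n$-cylinder lies between $C^{-n}$ and $C\theta^n$, for some $\theta<1$. Finally, $\nu(B\cap S^{-k}A)\le C\nu(B)\nu(A)$ for every $A\subset Y$ and every cylinder $B$ of length at most $k$. The value of $C$ may change from line to line.

Let $x$ be non-periodic and $B_n=[x_0^{n-1}]$. Then $\nu_{B_n}(S^{-k}B_n)\le C\theta^{\min(k,n)}$, and for fixed $k$ the left side vanishes when $n$ is large. Hence $\nu_{B_n}(\rho_{B_n}\le4n)\to0$. Take the lags $m_n=2n$, which satisfy $m_n\le j_n^3$ for large $n$. By $\psi$-mixing, $A_n(s)\to s$. Proposition \ref{prop:clock}(a) therefore gives the Cox law at $x$, provided that $\nu_{B_n}(u_{j_n})\to0$.

Every $n$-cylinder satisfies $j(B)\le Cn$. Summing over all $n$-cylinders, Jensen's inequality and Lemma \ref{lem:entropy} give, for large $n$,
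\[
\sum_B\nu_B(u_{j(B)})^2\le\sum_{2\le j\le Cn}2^{j+1}\E[v_j^2]=O(n^{14}).
\]
So only $O(n^{16})$ cylinders of length $n$ satisfy $\nu_B(u_{j(B)})>1/n$. Their diameters are exponentially small in $n$, so the points that lie in infinitely many of them form a set of Hausdorff dimension zero. Adding the countably many periodic points completes the proof. \qed

\section{Proof of Theorem \ref{thm:young}}\label{app:young}

We use the differentiation theorem for Radon measures on Riemannian manifolds \cite[\S\S2.8--2.9]{Fed}. Balls are open.

\subsection{Annuli and short returns}

\begin{lem}\label{lem:annuli}
For $\mu$-almost every $x$, as $\varepsilon\to0$,
\[
\mu(B(x,\varepsilon))=O(\varepsilon)\qquad\text{and}\qquad\mu\big(B(x,\varepsilon)\setminus B(x,\varepsilon-\varepsilon^2)\big)=o\big(\mu(B(x,\varepsilon))\big).
\]
\end{lem}

\begin{proof}
Cut the curves in (Y3) into short pieces and sort the pieces into countably many families. This gives $\mu\ll\sum_i\mu_i$, with finite measures $\mu_i=\int\sigma_*\mathrm{Leb}\,\dd\mathfrak m_i(\sigma)$. We arrange that the curves of each family lie in a compact set, are uniformly bounded in $C^{1+\beta}$, and satisfy $\dist(\sigma(s),\sigma(s'))\ge c|s-s'|$ for a common $c>0$.

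We first prove the lemma for $\mu_i$. Each curve spends time $O(\varepsilon)$ in $B(x,\varepsilon)$, which gives the first estimate. Now use normal coordinates at $x$, and suppose that $\sigma(s_0)\in B(x,\varepsilon)$. Whenever $\sigma(s)$ is in this ball,
\[
\sigma(s)=\sigma(s_0)+(s-s_0)\sigma'(s_0)+O(\varepsilon^{1+\beta}).
\]
A line meets a spherical shell of radius $O(\varepsilon)$ and thickness $O(\varepsilon^{1+\beta})$ in length $O(\varepsilon^{1+\beta/2})$. So $\sigma$ spends time $O(\varepsilon^{1+\beta/2})$ in the annulus. It spends at least a constant times $\varepsilon$ in $B(x,2\varepsilon)$. Integrating over the curves, we get
\begin{equation}\label{eq:annulus}
\mu_i\big(B(x,\varepsilon)\setminus B(x,\varepsilon-\varepsilon^2)\big)=O(\varepsilon^{\beta/2})\,\mu_i(B(x,2\varepsilon)).
\end{equation}

Next we use the weak doubling property of \cite{BaS}. Cover the support of $\mu_i$ by the balls $B(z,\varepsilon/2)$ centered on a maximal $\varepsilon/2$-separated subset. This gives
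\[
\int\frac{\mu_i(B(x,4\varepsilon))}{\mu_i(B(x,\varepsilon))}\,\dd\mu_i(x)\le\sum_z\mu_i(B(z,5\varepsilon))=O(1).
\]
By the Borel--Cantelli lemma along dyadic radii, $\mu_i(B(x,2\varepsilon))=O(\varepsilon^{-\beta/4})\mu_i(B(x,\varepsilon))$ for $\mu_i$-almost every $x$. With \eqref{eq:annulus}, this proves the lemma for $\mu_i$.

Finally, work in an open set of finite $\mu$-measure, and let $h_i$ be the density of the part of $\mu$ that is absolutely continuous with respect to $\mu_i$. For $\mu_i$-almost every $x$,
\[
|\mu-h_i(x)\mu_i|(B(x,\varepsilon))=o\big(\mu_i(B(x,\varepsilon))\big).
\]
The lemma thus holds for $\mu$ at $h_i\mu_i$-almost every point, for every $i$. The restriction of $\mu$ to the remaining points is singular to every $\mu_i$, so it vanishes.
\end{proof}

\begin{lem}\label{lem:returns}
Let $\Delta'$ be a finite union of cells. For almost every $z=(\omega,l)\in\Delta'$ there is $c(z)>0$ such that every later point $z'=(S^k\omega,l')\in\Delta'$ of the orbit of $z$ satisfies
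\[
\dist(\pi z,\pi z')\ge c(z)(k+1)^{-2}.
\]
\end{lem}

\begin{proof}
Almost every $\pi z$ is non-periodic. It therefore suffices to fix the cells of $z$ and $z'$, and to show that almost surely $\dist(\pi z,\pi z')\ge k^{-2}$ for all large $k$. By Lemma \ref{lem:annuli}, we may also assume that $\pi z$ belongs to
\[
X_C=\{x:\mu(B(x,\varepsilon))\le C\varepsilon\text{ for all }\varepsilon\le1/C\}
\]
for a fixed $C$. Let $k$ be large and $q=\lfloor k/3\rfloor$. Consider a cylinder $W=[\omega]_q$ over the first cell such that $\pi(W\times\{l\})$ contains a point $x_W\in X_C$. Let $W'$ be the union of the cylinders $[\omega']_q$ over the second cell with $\pi([\omega']_q\times\{l'\})\subset B(x_W,2k^{-2})$. Then $\nu(W')\le2Ck^{-2}$.

If $\omega\in W$ and $\dist(\pi z,\pi z')<k^{-2}$, then $S^k\omega\in W'$ by (Y2). By (Y1), $\nu(W\cap S^{-k}W')\le4Ck^{-2}\nu(W)$. We sum over $W$ and apply the Borel--Cantelli lemma.
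\end{proof}

\subsection{Verification of the criterion}

The tower is a CEMPT. We apply Appendix \ref{app:indep} to it, with $\Sigma\times\{0\}$ as reference set and $\F$ generated by $(\omega_k)_{k\ge0}$. We extend $u_j$ to $\Delta$ by $u_j(\omega,l)=u_j(\omega)$. Write
\[
B=B(x,\varepsilon),\qquad\widetilde B=\pi^{-1}B,\qquad m=\lceil\log^2\varepsilon\rceil .
\]
If $w$ is bounded on $\Delta$, then $\pi_*(w\mu_\Delta)=\bar w\mu$ for a bounded function $\bar w$. The average of $w$ over $\widetilde B$ equals the average of $\bar w$ over $B$, which tends to $\bar w(x)$ almost everywhere. Consequently, if bounded functions $w_J$ decrease to $0$ almost everywhere, then for almost every $x$
\begin{equation}\label{eq:lift}
\lim_{J\to\infty}\ \limsup_{\varepsilon\to0}\ \frac1{\mu(B)}\int_{\widetilde B}w_J\,\dd\mu_\Delta=0 .
\end{equation}
Let $\Delta'$ run through a fixed increasing sequence of finite unions of cells that exhausts $\Delta$. We fix a point $x$ at which Lemma \ref{lem:annuli} holds and \eqref{eq:lift} holds for the following countably many sequences: the indicators of $\Delta\setminus\Delta'$; for each $\Delta'$, the indicators of $\{z\in\Delta':c(z)\le1/J\}$; and the functions $\sup_{j\ge J}u_j$. All limits below are taken as $\varepsilon\to0$.

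\emph{Step 1: early returns are negligible.} Say that $z=(\omega,l)\in\widetilde B$ \emph{returns early} if its first return to $\widetilde B$ has the form $(S^k\omega,l')$ with $0\le k\le4m$. For such a point, Lemma \ref{lem:returns} leaves three possibilities: $z\notin\Delta'$; or the first return of $z$ is not in $\Delta'$; or $c(z)\le2\varepsilon(4m+1)^2$.

The third set has measure $o(\mu(B))$ by \eqref{eq:lift}. Each of the first two has measure $\mu_\Delta(\widetilde B\setminus\Delta')$, since the first return map to $\widetilde B$ preserves the measure. Letting $\Delta'$ increase, we see that the points returning early have measure $o(\mu(B))$.

\emph{Step 2: approximation by cylinders.} Let
\[
B'=\{(\omega,l)\in\Delta:l\le m,\ \pi([\omega]_m\times\{l\})\subset B\}\subset\widetilde B .
\]
For fixed $\Delta'$ and small $\varepsilon$, condition (Y2) shows that $\Delta'\cap\widetilde B\setminus B'$ projects into the annulus $B\setminus B(x,\varepsilon-\varepsilon^2)$. Lemma \ref{lem:annuli} and \eqref{eq:lift} then give $\mu_\Delta(\widetilde B\setminus B')=o(\mu(B))$.

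Let $Q\subset\Sigma$ be the projection of $B'$. It depends only on the coordinates $-m,\dots,m$. Let $B''$ consist of the highest point of $B'$ above each $\omega\in Q$. Every point of $B'\setminus B''$ returns early, so
\[
\nu(Q)=\mu_\Delta(B'')\sim\mu(B).
\]

\emph{Step 3: admissibility.} If $\omega\in Q$ and $\rho_Q(\omega)\le4m$, then the point of $B''$ above $\omega$ returns early. Hence $\nu_Q(\rho_Q\le4m)\to0$. Since $\int_Qu_j\,\dd\nu\le\int_{\widetilde B}u_j\,\dd\mu_\Delta$, we also have $\nu_Q(u_{j(Q)})\to0$ by \eqref{eq:lift}. As $\nu(Q)=O(\varepsilon)$, the inequality $2m\le j(Q)^3$ holds for small $\varepsilon$. Finally, (Y1) gives
\[
|\nu(Q\mid\F_{2m})-\nu(Q)|\le\psi(m)\,\nu(Q).
\]
Along any sequence $\varepsilon_n\to0$, the sets $Q$ are thus admissible with lags $2m$ and intensity $1$. They satisfy the Cox law by Proposition \ref{prop:clock}(a).

\emph{Step 4: back to the ball.} Visits to $B''$ are visits to $Q\times\{0\}$ delayed by at most $m$ steps. Hence $|r^{(i)}_{B''}-r^{(i)}_{Q}|\le m$ for orbits that start in the base outside $Q$. The same bound compares the returns of a point of $B''$ with those of its projection in $Q$. Moreover,
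\[
\big|\Phi_{\nu(Q)}\big(\bt\pm(m,\dots,m)\big)-\Phi_{\nu(Q)}(\bt)\big|\le d\,m\,\nu(Q)\to0 .
\]
So the sets $B''$ satisfy the Cox law, as well as the tightness condition of Lemma \ref{lem:basic}(b). That lemma gives the Cox law for $\widetilde B$. By Lemma \ref{lem:basic}(a), we may now use a reference set of the form $\pi^{-1}Y$ and an initial density lifted from $X$. The Cox law for $\widetilde B$ then becomes the Cox law for $B$.

For the last assertion, consider the one-sided tower built on $(\omega_k)_{k\ge0}$. By (Y1) and \cite[Lemma 3.7.4]{Aar}, its base is a Darling--Kac set, so it is pointwise dual ergodic. The wandering rate of the base is $w_n$. If $(w_n)\in\RV(1-\alpha)$, then \cite[Proposition 3.8.7]{Aar} identifies the normalizing sequence with the sequence $(a_n)$ in the statement. Remark \ref{rem:pde} gives $\DK$ for this tower. The local time at the base depends only on $(\omega_k)_{k\ge0}$, so $\DK$ holds for $\Delta$, and for $T$ by Lemma \ref{lem:basic}(a). Together with the Cox law, this gives the fractional Poisson limit for both REPPs. \qed

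\end{document}
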